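# Bounded Holomorphic Functions on Galois Coverings and the Converse to Lin's Liouville Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Lin proved that if a complex space has no nonconstant bounded continuous plurisubharmonic functions, then its virtually nilpotent Galois coverings have no nonconstant bounded holomorphic functions. We show that no other finitely generated group has this property, even when the base is required to be a Stein threefold. The bounded functions come from Poincaré series on a bordered Riemann surface, built so that nearly every geodesic can be recovered from its monodromy.

## 1. Introduction

Lyons and Sullivan [LS] found that Liouville's theorem survives the passage to a nilpotent covering: if the base is a recurrent Riemannian manifold, then all bounded harmonic functions on the covering are constant. Soon afterwards Lin [Li] obtained the counterpart for holomorphic functions on complex spaces. Lin and Zaidenberg [LZ] then took up the general question of which deck groups force a Galois covering to have the Liouville property.

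Over a compact Kähler base, polycyclic groups and groups of subexponential growth do so, by a theorem of Kaimanovich [Ka]. Nonconstant bounded holomorphic functions are known to exist for some particular groups. Among them are lattices acting on bounded domains, certain solvable quotients of surface groups [LS], [LZ, §3], and the fundamental groups of Inoue surfaces [LZ, §4].

We recall the definitions.

**Definition 1.1.** A connected complex space is *Liouville* if all bounded holomorphic functions on it are constant. It is *ultra-Liouville* if all bounded continuous plurisubharmonic functions on it are constant.

A *$G$-covering* is a principal bundle with discrete structure group $G$. The connected ones are the Galois coverings with deck group $G$. A nontrivial group is *ICC* if all its nontrivial conjugacy classes are infinite.

**Theorem 1.2** ([Li], [LZ, §2]). *If $G$ has no ICC quotient, then every connected $G$-covering of an ultra-Liouville complex space is Liouville.*

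A finitely generated group has no ICC quotient if and only if it is virtually nilpotent [DM], [Mc]. For harmonic functions on groups this condition is exact.

**Theorem 1.3** (Frisch, Hartman, Tamuz, Vahidi Ferdowsi [FHTV]). *A countable group carries a nondegenerate random walk with a nonconstant bounded harmonic function if and only if it has an ICC quotient.*

As far as we know, the converse to Theorem 1.2 has remained open. Our main result settles it for finitely generated groups.

**Theorem 1.4.** *For a finitely generated group $G$ the following are equivalent.*

1. *$G$ is virtually nilpotent.*
2. *Every connected $G$-covering of an ultra-Liouville complex space is Liouville.*
3. *Every connected $G$-covering of an ultra-Liouville Stein manifold of dimension three is Liouville.*

**Remark 1.5.** Thus (3) fails for all groups of intermediate growth, all infinite finitely generated torsion groups, and all finitely generated solvable groups of exponential growth. In particular, neither case of Kaimanovich's theorem extends from compact to ultra-Liouville Kähler bases.

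**Remark 1.6.** Theorem 1.3 does not produce holomorphic functions. The conjugate of a harmonic function has a period along every translate of every relation of $G$, and we have no control of the relations. We therefore sum exactly automorphic series, and the whole difficulty is to keep their sums bounded.

**Remark 1.7.** Finite generation is used in Lemma 2.1. We do not decide the converse to Theorem 1.2 for infinitely generated groups, nor whether the base can be taken to be a Riemann surface.

Section 2 contains a lemma on ICC groups and the facts we need about Stein manifolds. In Section 3 we construct a bordered Riemann surface with a large Green function. In Section 4 we show that, for a generic monodromy, different geodesics on it almost never end on the same sheet. In Section 5 the remaining geodesics are damped by zero-free factors. There we bound a Poincaré series by applying the maximum principle to the sum of the moduli of its terms, as Pommerenke [Po] and Kheifets and Yuditskii [KY] do. Theorem 1.4 is proved in Section 6 by attaching such surfaces to a Stein manifold one at a time.

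## 2. Preliminaries

From now on $H$ is a finitely generated ICC group.

### 2.1. Generic elements

Let $E$ and $A\subset H$ be finite sets. We consider words $a_0x_{e_1}^{\pm1}a_1\cdots x_{e_m}^{\pm1}a_m$ with letters $x_e$, $e\in E$, and constants $a_i\in A$. The next lemma is a simultaneous version of the switching elements of [FHTV]. For the last part of its proof compare [ABGK, Theorem 5.1].

**Lemma 2.1.** *For every $n$ one can substitute elements $b_e\in H$ for the letters so that the following holds. Suppose that two words with at most $n$ letters have equal values, and that $x_e$ occurs exactly once in one of them and at most once in the other. Then $x_e$ occurs in both, with the same exponent, and the parts preceding it have equal values.*

*Proof.* Let $\mu$ be a symmetric, finitely supported, generating probability measure with $\mu(1)>0$. By a theorem of Tointon [To], the $\mu^{*m}$-measure of a coset of a subgroup of infinite index tends to $0$, uniformly over all such cosets. This applies to points and to cosets of centralizers of nontrivial elements.

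Choose the $b_e$ independently with law $\mu^{*2m}$. There are finitely many pairs of words. So it suffices to show that each of the events
$$b=y,\qquad bxb^{-1}=y\ \ (x\ne1),\qquad bxb=y$$
has probability $o(1)$, uniformly in $x,y\in H$. This is clear for the first two. The third means $(bx)^2=yx$. If $yx\neq1$, it puts $bx$ in the centralizer of $yx$.

It remains to bound the probability $P$ that $(bx)^2=1$. Let $b_1,b_2,b_1',b_2'$ be independent with law $\mu^{*m}$. By the Cauchy–Schwarz inequality, with probability at least $P^4$ the four elements $b_1b_2x$, $b_1'b_2x$, $b_1b_2'x$, $b_1'b_2'x$ all have square $1$. Write them as $s,ps,qs,pqs$, where $p=b_1'b_1^{-1}$ and $q=b_1b_2'b_2^{-1}b_1^{-1}$. Conjugation by $s$ then inverts $p$, $q$ and $pq$, so $pq=qp$. Hence the independent elements $b_1^{-1}b_1'$ and $b_2'b_2^{-1}$ commute, which has probability $o(1)$. ∎

### 2.2. Stein manifolds

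Let $\widetilde W\to W$ be an $H$-covering of a Stein manifold. Let $\mathcal O_p(W)$, $p=1,\infty$, be the space of holomorphic functions on $\widetilde W$ whose $\ell^p$-norms on the fibres are locally bounded. These are the sections of a flat Banach bundle. The theorems of Cartan and Oka–Weil hold for such bundles [Bu], [Le] (see also [Br]), and give the following.

**(S1)** There is $\Phi\in\mathcal O_1(W)$ whose sum over each fibre is $1$.

**(S2)** Let $\Sigma\subset W$ be a closed submanifold. Every $F\in\mathcal O_\infty(\Sigma)$ extends to an element of $\mathcal O_\infty(W)$. Let $Q$ be a holomorphically convex compact set, and let $f$ be of class $\mathcal O_\infty$ near $Q$ and agree there with $F$ on $\Sigma$. Then the extension can be chosen to approximate $f$ uniformly over $Q$.

We also need two geometric results.

**(S3)** [DF] In a connected Stein threefold, any two nonempty open sets are met by one properly embedded holomorphic disc. (Apply the approximation theorem of [DF] to a complexified analytic arc.)

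**(S4)** [Fo, Theorem 2.1] Let $\Sigma$ be a closed Stein submanifold of a complex manifold. Let the compact set $Q$ be holomorphically convex in some Stein neighbourhood, and let $Q\cap\Sigma$ be holomorphically convex in $\Sigma$. Then $Q\cup\Sigma$ has a basis of Stein neighbourhoods.

## 3. An auxiliary Fuchsian group

Fix $t\ge1$. For a large integer $N$ put
$$\delta=\tfrac1{200},\quad D=N^{1-\delta},\quad K=\lceil tN^\delta\rceil,\quad \ell=\log^2N,\quad L=\tfrac1{10}\log N,\quad \Lambda=\lceil\log^4N\rceil .$$
The distance $d$ has curvature $-1$. In this section $c$ and $C$ are positive absolute constants. We write $X\lesssim Y$ if $X\le(\log N)^CY$ for all large $N$.

### 3.1. The surface

A *block* is a hyperbolic sphere with two cone points of angle $2\pi/N$ and two boundary geodesics of length $1/D$. It is glued from two pairs of pants along a geodesic of length $1$, and each pair of pants contains one cone point and one boundary geodesic. In the first block we replace the lower boundary by a third cone point $o$ of angle $2\pi/N$.

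Remove from a block the discs of radius $\log N-C$ about the cone points and the half-collars of width $\log D-C$. The remaining *thick part* has geometry bounded independently of $N$.

Glue $K$ blocks in a chain and attach a funnel at the top. The geodesics of length $1/D$ are called *necks*. We get an orbifold $S=\mathbb D/\Gamma$, with $0$ lying over $o$. Let $S'$ be obtained from $S$ by cutting off the funnel along the equidistant curve of length $1$. Fix $y\in\mathbb D$ over $\partial S'$.

In the $k$-th block, apply to the geodesic of length $1$ a power of the Dehn twist about a fixed curve crossing it. For a suitable power we get a simple closed geodesic $\alpha_k$ of length between $\ell$ and $2\ell$. It lies in the thick part and separates the cone points and boundaries in the same way as before. A geodesic segment of length $R$ crosses the curves $\alpha_k$ at most $C\ell(R+1)$ times. Choose points on $\alpha_k$ with spacing between $1/2$ and $1$. These points and all their lifts are called *marks*.

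The curves $\alpha_k$ cut $S$ into $S_0,\dots,S_K$. Each $S_k$ has a cyclic $N$-sheeted covering $Z_k$ that is totally ramified over the cone points and trivial over the adjacent curves $\alpha_k,\alpha_{k+1}$. We call the $Z_k$ *pieces*. In each piece we number the lifts of each of these curves cyclically by $\mathbb Z_N$.

Given a permutation $\sigma$ of $\mathbb Z_N$, glue the $j$-th lift of $\alpha_k$ in $Z_{k-1}$ to the $\sigma(j)$-th lift in $Z_k$. This gives a smooth surface $Z=\mathbb D/\Gamma_Z$ with $[\Gamma:\Gamma_Z]=N$. The glued curves are the *gates* of *layer* $k$. Let $Z'\subset Z$ be the preimage of the interior of $S'$. The point $o$ has only one preimage, again denoted by $o$, so $\Gamma0=\Gamma_Z0$.

Let $\Gamma_k\subset\Gamma$ be the stabilizer of a lift of $S_0\cup\dots\cup S_k$.

**Lemma 3.1.** *For $a\in\mathbb D$ and a mark $b\in\mathbb D$,*
$$\sum_{\gamma\in\Gamma}e^{-d(a,\gamma b)}\le CtN,\qquad \sum_{\gamma\in\Gamma_Z}e^{-d(0,\gamma b)}\le Ct.\tag{3.1}$$
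*If $b$ is a mark of layer $k$ in the lift stabilized by $\Gamma_k$, then*
$$\sum_{\gamma\in\Gamma_k}e^{-d(a,\gamma b)}\le CD.\tag{3.2}$$
*If $a$ is a mark or $a=0$, then*
$$\sum_{u\in\Gamma0\cup\Gamma y}e^{-d(a,u)}\le Ct.\tag{3.3}$$
*For fixed $r<1$ and large $N$, the disc $|z|\le r$ embeds in $Z'$, and on it the Green function satisfies*
$$ct\le \mathcal G_{Z'}(z,o)-\log\frac1{|z|}\le Ct.\tag{3.4}$$

*Proof.* Conformally, $S$ is a disc made of $K$ collars of modulus comparable to $D$, joined by parts of bounded geometry. Hence the extremal distance from a disc of fixed radius in a thick part to the ideal boundary is at most $CKD$. For the first block it is comparable to $KD\asymp tN$, both in $S$ and in $S'$.

At a fixed distance from its pole, the Green function is comparable to this extremal distance. It is also the sum over $\Gamma$ of Green functions of $\mathbb D$, each of which is at least $2e^{-d}$. The maximum principle now gives the first inequality in (3.1). The second follows because the rotations about $0$ represent the cosets of $\Gamma_Z$.

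In $\mathbb D/\Gamma_k$ only one collar separates the $k$-th block from a funnel. So the same argument gives (3.2).

Near $o$ the function $z^N$ is a coordinate on $S$, and $|z|^N\asymp1$ on the boundary of the disc removed about $o$. Since $\mathcal G_{Z'}(\cdot,o)=N^{-1}\mathcal G_{S'}(\cdot,o)$, we obtain (3.4), and the same estimate for $Z$.

That estimate and (3.1) bound the sum over $\Gamma0$ in (3.3). For $u\in\Gamma y$, the term $e^{-d(a,u)}$ is at most $C$ times the harmonic measure at $a$ of a fundamental arc of the funnel lying beyond $u$. These arcs are disjoint, so (3.3) follows. ∎

### 3.2. Tame geodesics

The pieces and gates of $Z$ are the vertices and edges of a graph. Its universal covering defines a covering $\widehat Z\to Z$, which is a tree of copies of the pieces. As a covering of $S$, the surface $\widehat Z$ does not depend on $\sigma$.

A geodesic segment is *tame* if its lift to $\mathbb D$ has no subsegment of length $\ell/30$ lying within distance $2$ of a single lift of a gate or a neck. The next proof uses the returning arcs familiar from the theory of handlebodies [Ma].

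**Lemma 3.2.** *(a) A tame segment meets no gate of $\widehat Z$ twice. Two tame segments with the same ends in $\widehat Z$ coincide.*

*(b) Consider a geodesic segment in a piece. If it joins gates of one layer whose numbers are at cyclic distance $j$, its length is at least $2\log j-C$. If it joins different layers, its length is at least $2\log D-C$.*

*Proof.* Consider a pair of pants bounded by $\alpha_k$. The perpendiculars from its other two ends divide $\alpha_k$ into halves, which are exponentially close to each other away from the feet. Draw short cross-cuts between the halves at distances $\ell/6$ and $\ell/3$ from one foot. They bound a thin strip. A geodesic that traverses a lift of this strip stays within distance $1$ of a lifted gate for length at least $\ell/7$.

An arc in a piece that traverses no strip misses one of the two families of cross-cuts over each pair of pants. These families cut the piece into discs about the ramification points and an annulus about the neck. Each gate meets each of these components in at most one arc.

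Now (b) follows from hyperbolic trigonometry, since a segment that traverses a strip is longer than $2\log N$. In a disc, the ends are at distance at least $\log N-C$ from the centre and subtend an angle at least $2\pi(j-1)/N$. In the annulus, they are at distance at least $\log D-C$ from the neck. They either lie on opposite sides of it or have projections at least $(j-1)/D$ apart.

Suppose a geodesic arc in a piece has both ends on one gate. Then it either traverses a strip or winds around the annulus, whose core has length $N^\delta$. In both cases it stays within distance $1$ of a lifted gate or neck for length $\ell/7$. A segment that meets a gate of the tree $\widehat Z$ twice contains such an arc, so it is not tame.

For the same reason, every closed geodesic of $\widehat Z$ has such a stretch of length $\ell/7$. Two different segments with common ends form a nontrivial loop. The projection of the lifted loop to its axis covers a full period. So the projection of one of the two segments covers length $\ell/28$ of such a stretch. Except for end portions of bounded length, the corresponding subsegment lies within distance $1$ of the axis. Hence that segment is not tame. ∎

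For $a,b\in\widehat Z$ define the *weight* $w(a,b)$ as the largest value of $e^{-\mathrm{length}}$ over geodesic segments from $a$ to $b$ that meet no gate twice. Cut such a segment at $j$ of its crossings with gates, and slide the cut points along the gates to the nearest marks $c_1,\dots,c_j$. Straightening the parts does not change the gates that they cross. Therefore
$$e^{-\mathrm{length}}\le e^j\,w(a,c_1)w(c_1,c_2)\cdots w(c_j,b).\tag{3.5}$$

Let $\mathcal E$ be a set of gates of $\widehat Z$, none of which contains $a$ or separates another one from $a$. Then
$$\sum_{b\text{ a mark on }\mathcal E}w(a,b)\le C.\tag{3.6}$$
Indeed, lift the extremal segments to $\mathbb D$ from one point. They end on lines that bound disjoint half-planes. The marks on each line contribute at most $C$ times its visual angle.

A *step* is a passage from a gate to another gate of an adjacent piece. By Lemma 3.2(b), for a mark $a$ and $\theta>0$,
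$$\sum_b\min\{w(a,b),\theta\}\lesssim\sqrt\theta,\tag{3.7}$$
where $b$ runs over the marks of the same layer that are one step away.

### 3.3. The choice of the permutation

A reduced path in the tree that stays in one layer passes alternately through lower and upper pieces. Each step adds a nonzero residue to the number of the gate. We call the layer, the initial side and the sequence of residues a *route*. Weights depend only on the route and on the positions of the end marks on $\alpha_k$. The gates of $Z$ that a route visits depend on $\sigma$.

For marks $a,b$ of one layer of $Z$, fix a lift $\hat a$ and put
$$p_m(a,b)=\sum w(\hat a,\hat b),$$
the sum being over the lifts $\hat b$ reached by routes of $m$ steps. Then $p_m$ is symmetric, and $\sum_bp_m(a,b)\le C$ by (3.6).

Two gates of $\widehat Z$ are *close* if their distance is at most $L$. Close gates are joined by a route of at most $C\ell L$ steps, and any two gates on this route are close. Each gate is close to at most $C\ell^2e^L$ gates. A step of a route is *long* if its two gates are not close. A *cycle* is a route in $Z$ that ends at its initial gate and has no earlier repetition.

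**Lemma 3.3.** *For large $N$ there is a permutation $\sigma$ with the following properties.*

* **(P1)** *Different gates of $\widehat Z$ that are linked by a chain of at most four closeness relations have different images in $Z$.*
* **(P2)** *For $m\le\Lambda^2$, the routes whose end gates are not close contribute $\lesssim N^{-1/40}$ to $p_m(a,b)$.*
* **(P3)** *$p_\Lambda(a,b)\le N^{-1+\delta/2}$ for all $a,b$.*
* **(P4)** *The total weight of the cycles with at most $\Lambda^2$ steps, summed over all initial and final marks, is $\lesssim N^\delta$. For those containing a long step it is $\lesssim N^{\delta-1/40}$.*

*Proof.* We first derive (P2) from (P1). The extremal segment is longer than $L$. Cut it at the last crossing, the initial point included, that is at distance at least $L/2$ from its end. If this distance is at most $L$, then by (P1) the cut point determines $\hat b$. These segments contribute $\lesssim e^{-L/2}$. Otherwise the next step has length at least $L/2$, and by (3.7) the contribution is $\lesssim e^{-L/4}=N^{-1/40}$.

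Now let $\sigma$ be uniformly distributed. We use the lopsided local lemma [ES], [LSz] in the following form. Let $\mathcal B$ be a family of events $\{\sigma\supset\pi\}$ of probability at most $1/8$, where each $\pi$ is a partial bijection with at most $s$ pairs. Suppose that for every partial bijection $\pi'$ with at most $s$ pairs, the probabilities of the events of $\mathcal B$ incompatible with $\pi'$ sum to at most $1/8$. Then with positive probability no event of $\mathcal B$ occurs. Conditioning on this at most doubles the probability of $\{\sigma\supset\pi'\}$.

The routes between gates as in (P1), together with their subroutes, number at most $N^{1/2}$. Each has $\lesssim1$ steps. If (P1) fails, one of them is realized as a cycle.

A realization of an $m$-step route as a cycle prescribes $n$ pairs of $\sigma$, where $n=m$ for even $m$ and $n=m-1$ for odd $m$. There are at most $N^n$ realizations, each of probability at most $2N^{-n}$. By shift invariance, at most $nN^{n-1}$ of them involve a given lower or upper number. So the local lemma applies with $s=\Lambda^3$. From now on we condition on avoiding these events, so that (P1) and (P2) hold.

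To estimate expectations we expose the pairs of $\sigma$ as the routes meet them, as in [BS]. At the cost of a factor $2$ we may compute with the uniform distribution, counting only those partial bijections that extend to a permutation with (P1).

The last step of a cycle starts at a newly exposed gate. Hence a given route from a given gate is a cycle with probability at most $C/N$. There are $\lesssim N^{1+\delta}$ marks. By (3.6), (3.7) and Markov's inequality, (P4) holds with probability at least $1/2$.

For (P3) we expand $p_\Lambda(a,b)^q$, with $q=10/\delta$, as a sum over $q$ routes. We expose the gates of $a$ and $b$, and then the routes one after another. At every stage $\lesssim1$ gates are exposed. There are two possibilities for the next route.

* It stays among the gates already exposed. Cut it into $50$ parts with more than $C\ell L$ steps each. By (P2), such routes have total weight $\lesssim N^{-5/4}$.
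* It exposes a new gate. To end at the gate of $b$, it must at some moment step from a newly exposed gate to an exposed one. This has probability $\lesssim1/N$.

Thus $\mathbb E\,p_\Lambda(a,b)^q\lesssim N^{-q}$. So (P3) fails for a given pair with probability $\lesssim N^{-5}$, and there are fewer than $N^3$ pairs. ∎

We fix such a permutation.

## 4. Recovering a path from its monodromy

Fix an integer $\kappa\geq 1$. In this section constants may depend on $t$ and $\kappa$.

A *path* is a sequence $h=(u_1,\dots,u_j)$, $0\le j\le\kappa$, of points of $\Gamma0\setminus\{0\}$, except that $u_j$ may instead belong to $\Gamma y$. We view it as the concatenation in $Z$ of the images of the segments $[0,u_i]$. Its length is $|h|=\sum d(0,u_i)$ and its weight is $e^{-|h|}$.

Suppose that every gate $e$ of $Z$ has a label $b_e\in H$. Let $[u]$ be the product of the labels met along $[0,u]$, with exponent $+1$ for upward and $-1$ for downward crossings. Then $\gamma\mapsto[\gamma0]$ is a homomorphism $\Gamma_Z\to H$.

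A *decoration* of $h$ is a sequence $\mathbf a=(a_0,\dots,a_j)$ in $H$ with $a_1,\dots,a_{j-1}\ne1$. The *value* of the decorated path is
$$[h,\mathbf a]=a_0[u_1]a_1\cdots[u_j]a_j .$$
For a summable function $\beta:H\to[0,1]$ with $\beta(1)=1$, write $\beta(\mathbf a)=\prod\beta(a_i)$.

**Proposition 4.1.** *Given $t,\kappa,\beta$ and $\varepsilon>0$, for all large $N$ there are labels and a function $\phi\ge0$ on paths, with $\phi(\emptyset)=0$, such that:*

*(a) $\sum_h\phi(h)e^{-|h|}\le\varepsilon$ and $\sum_he^{-\phi(h)}<\infty$.*

*(b) Fix a value and an end point in $Z$. The numbers $\beta(\mathbf a)e^{-\phi(h)}$ of the decorated paths with these data have sum at most $\varepsilon$ after one of them is removed.*

### 4.1. Good words

Let $h$ be a path with tame segments, and take an interval of consecutive crossings of $h$. Its *top word* is the sequence of its crossings in the highest layer that it meets. A passage between consecutive letters of the top word is a *break* if it crosses a lower gate or goes from one segment to the next. A top word without breaks is a route. A letter is *repeating* if its gate in $Z$ occurred earlier in the word.

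The empty word is *good*. A top word with $n$ letters is *good* in each of the following cases:

* $n>\Lambda^2$, and more than $n/2$ gates occur in it exactly once;
* $n\le\Lambda^2$, and it has no repeating letters;
* $n\le\Lambda^2$, it has no breaks or long steps, and its first and last repeating letters are close in the lift to $\widehat Z$.

**Lemma 4.2.** *For two good words of one layer, not both empty, some gate occurs exactly once in one of them and at most once in the other.*

*Proof.* If the longer word has $n>\Lambda^2$ letters, the other word is too short to contain twice each gate that occurs once in it.

Suppose that both words have at most $\Lambda^2$ letters and that the assertion fails. Then every gate of either word is repeated in one of them. Let $v$ and $v'$ be the parts of the two words running from the first repeating letter to the last; one of them may be empty. All gates of both words belong to $v\cup v'$.

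A lift of $v$ consists of pairwise close gates. By (P1), two gates over $v$ that are linked by at most three closeness relations lie on the same lift of $v$. The same holds for $v'$.

We may assume that $v$ is nonempty. Lift the first word to $\widehat Z$. Its gates are distinct, and consecutive ones are close. So a run of its gates over $v'$ lies on one lift of $v'$. Hence successive gates over $v$ are linked by at most three closeness relations, and all of them lie on one lift of $v$. The two occurrences of a repeated gate are then close, which contradicts (P1). ∎

A crossing is *bad* if some interval beginning with it has a top word that is not good. Let $J(h)$ be the number of bad crossings. A path is *exceptional* if it has a segment that is not tame, or a top word of more than $\Lambda^2$ letters that is not good, or length greater than $N^{C_0}$.

**Lemma 4.3.** *For a suitable $C_0$,*
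$$\sum_{h\ \mathrm{exceptional}}(|h|+\log N)e^{-|h|}\to0,\qquad \sum_{h\ \mathrm{not\ exceptional}}J(h)e^{-|h|}\lesssim N^{-\delta}.$$

*Proof.* Call a quantity *negligible* if it is $O(N^{-s})$ for every $s$.

**Step 1: length and tameness.** Every point of a segment $[0,u]$ is within $3\log N$ of a mark. By (3.1) and (3.3), cutting a segment at two arbitrary points and summing over the nearby marks costs a factor at most $N^C$. Summing over all pairs of integer cut times gives
$$\sum_h|h|^2e^{-|h|}\le N^{C_0-1}\tag{4.1}$$
for some $C_0$, which we fix.

If a segment is not tame, cut it at the ends of the offending subsegment. Given the first mark, there are at most $N^C$ choices for the lifted gate or neck, and hence for the second mark. So these paths have total weight at most $N^Ce^{-\ell/30}$, which is negligible.

**Step 2: summation rules.** From now on all segments are tame. By Lemma 3.2 they are determined by their ends in $\widehat Z$. So we can bound the weight of a family of paths by cutting at crossings and at the junctions, using (3.5), and summing over the parts. A part may contain junctions; by (3.3) they cost a constant factor in all. We have the following rules.

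* **(R1)** The initial parts that end at a given mark of $Z$ have total weight $\lesssim1$. So do the final parts that start at it. This follows from (3.1) and (3.3).
* **(R2)** Among the parts that start at a given mark, those ending at their $m$-th further crossing of a given layer have total weight $\lesssim1$, uniformly in $m$. Those ending anywhere in a given layer have total weight $\lesssim N$. This follows from (3.6) and (3.1), and it also holds with the direction reversed.
* **(R3)** The breaks between two given marks of $Z$ have total weight $\lesssim N^{-2+4\delta}$. Hence those starting at a given mark have total weight $\lesssim N^{-1+4\delta}$.

To see (R3) in a layer $k\ge2$, note that the first step down contributes $\lesssim ND^{-2}$, the middle part $\lesssim N$, and the last step $\lesssim D^{-2}$. In layer $1$ a break goes to $o$ and back, and has weight at most $CN^{-2}$.

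**Step 3: the length of a top word.** Fix a layer $k$. For a mark $a$ of this layer, sum $w(a,b)$ over the marks $b$ reached at the $m$-th further crossing of layer $k$, with no higher gate on the way. Let $z_m$ be the maximum of this sum over $a$.

By (3.2), $\sum_mz_m\le C\ell^2D$. So $z_m\le e^{-2}$ for some $m\le C\ell^2D$. Cutting after every $m$ letters, we see that the paths having a top word with more than $D\log^7N$ letters have weight at most $N^Ce^{-\ell}$. This is negligible.

**Step 4: long words.** Consider a top word that is not good and has $n$ letters, where $\Lambda^2<n\le D\log^7N$. It has at least $n/4$ repeating letters. So it contains $j=\lfloor n/(8\Lambda)\rfloor$ disjoint windows, each made of $\Lambda$ passages and ending at a repeating letter.

Whatever precedes it, such a window has total weight $\lesssim N^{-\delta/2}$. Indeed, there are three cases.

* It contains a break. We use (R3).
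* It has no break, and its last gate occurs earlier in the window. We use (P1) and (P2).
* It has no break, and its last gate is one of the at most $n$ gates preceding the window. By (P3) the weight is $\lesssim nN^{-1+\delta/2}$.

The parts between the windows are summed by (R2). The windows can be placed in at most $\binom nj\le(C\Lambda)^j$ ways. So the paths in question have weight at most $N^CN^{-\delta j/3}$. Since $j\ge\Lambda/9$, the sum over $n$ is negligible.

Steps 1, 3 and 4, together with (4.1) and the Cauchy–Schwarz inequality, prove the first assertion.

**Step 5: short words.** We claim that the top words with at most $\Lambda^2$ letters that are not good have total weight $\lesssim N^{\delta-1/40}$, summed over all initial marks. Consider the loop closed by the first repeating letter.

If this loop contains a break, we sum over its initial mark. We apply (R2) forwards up to the break, and backwards from the end of the loop. The result is $\lesssim N^{1+\delta}N^{-2+4\delta}$.

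Otherwise the loop is a cycle. If it contains a long step, the claim follows from (P4). In the remaining cases the cycles contribute $\lesssim N^\delta$, and we need a further factor $N^{-1/40}$.

A break or a long step elsewhere in the word supplies this factor, by (R3) or (3.7). If there is none, the first and last repeating letters are not close. The gate of the last one then occurs either in the part between them or among the at most $\Lambda^2$ letters preceding that part. In both cases (P1) and (P2) supply the factor. This proves the claim.

**Step 6: counting bad crossings.** A bad crossing of a path that is not exceptional starts an interval whose top word is as in Step 5. Fix the first mark $b$ of this word, in layer $k$.

If the bad crossing is the one at $b$, the part of the path up to $b$ contributes $\lesssim1$. Otherwise we also cut at the bad crossing and at the crossing just before $b$, which is in layer $k-1$. This gives
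$$\lesssim N^{1+\delta}\cdot N\cdot D^{-2}=N^{3\delta}.$$
The final part contributes $\lesssim1$. Altogether we get $\lesssim N^{4\delta-1/40}=N^{-\delta}$. ∎

### 4.2. Proof of Proposition 4.1

Only finitely many paths are not exceptional, and each of them has at most $N^C$ crossings. The *code* of such a path lists the number of crossings in each segment, the positions of the bad crossings, and the gates and directions at these positions. For $J\ge1$ there are at most $N^{C_1J}$ codes with $J$ bad crossings. Put
$$\phi(h)=\begin{cases}|h|+\log N,&h\text{ exceptional},\\ (C_1+1)J(h)\log N,&\text{otherwise.}\end{cases}$$
Then (a) follows from Lemma 4.3 and (3.3).

For fixed $N$, consider the decorated paths that are not exceptional and have a constant outside a finite set $A\ni1$. Choose $A$ so large that their numbers $\beta(\mathbf a)$ sum to at most $\varepsilon/3$. Then choose the labels by Lemma 2.1.

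We write a decorated path as a word, with the constant $1$ between crossings of the same segment. Take two decorated paths that are not exceptional, have constants in $A$, and have the same value and end point. We claim that they coincide in each of two cases: if neither has bad crossings, or if they have the same code and the same decoration.

First consider two words of equal value in which every initial interval has a good top word. We show that they have the same first constant and the same first letter, or else no letters at all. If there are no letters, this is clear. Otherwise apply Lemma 4.2 in the highest layer met by either word. By Lemma 2.1, some letter occurs exactly once in both words, with the same exponent, and the parts preceding it have equal values. Induction on the total length, applied to these parts, finishes the argument.

Now compare the two decorated paths from left to right, cancelling their common beginning. At a crossing that is not bad we use the preceding paragraph. At a bad crossing, the letter and the constant before it are given by the code and the decoration. So the two words are identical.

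By Lemma 3.2(a) every segment crosses a gate, and the inner constants of a decoration are different from $1$. Hence the word and the end point determine the decoration and the ends of all segments in $\widehat Z$. Lemma 3.2(a) now gives the claim.

We return to the sum in (b). The exceptional paths contribute at most $C\|\beta\|_1^{\kappa+1}/N$. The other paths with constants in $A$ and with $J\ge1$ contribute at most $\|\beta\|_1^{\kappa+1}\sum_{J\ge1}N^{-J}$. At most one path with constants in $A$ has $J=0$. This proves (b). ∎

## 5. Bounded Poincaré series

The labels define an $H$-covering $\widetilde Z'\to Z'$. Let $\mathbb D'\subset\mathbb D$ be the preimage of $Z'$. A function on $\widetilde Z'$ is a function $F(g,z)$ on $H\times\mathbb D'$ such that
$$F(g,\gamma z)=F(g[\gamma0],z),\qquad\gamma\in\Gamma_Z .$$

**Theorem 5.1.** *Let $\beta$ be as above, and let $0<r<1<R$, $t\ge1$, $0<\varepsilon<1$. For $g\in H$, let $f_g$ be holomorphic in $|z|<R$ and let $\chi_g\in\mathbb C$, with $|f_g|\le\beta(g)$ and $|\chi_g|\le\beta(g)$. Then for large $N$ there are labels, a holomorphic function $F$ on $\widetilde Z'$ and $v\in\ell^1(H)$ such that:*

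*(a) $|F|\le1+\varepsilon$ and $|v|\le1+\varepsilon$.*

*(b) For each $g$, the numbers $\beta(g)$ and $|v(ga^{-1})|\beta(a)$, $a\in H$, have sum at most $\varepsilon$ after one of them is removed.*

*(c) For each $g$ and $|z|\le r$,*
$$\Big|F(g,z)-f_g(z)-v(g)-\sum_{a\ne1}v(ga^{-1})\chi_a\Big|\le\varepsilon .$$

*Proof.* It suffices to prove this with an absolute multiple of $\varepsilon$ in place of $\varepsilon$.

Let $B$ be the Blaschke product with zeros $\Gamma0\setminus\{0\}$. By (3.3), $|B(0)|\ge e^{-Ct}$. Choose $\kappa$, independently of $N$, so that $\kappa|B(0)|\ge1/\varepsilon$.

Put $\rho=\max\{1,d(0,r)\}$ and
$$\tau(z)=\Big(\sum_{i=1}^n\frac1i\Big)^{-1}\sum_{i=1}^n\frac{z^i}{i}.$$
As $n\to\infty$, $\sup_{\mathbb D}(1-|z|^2)|\tau'(z)|\to0$. By the Schwarz–Pick lemma we can fix $n$ so that, for every holomorphic $\Theta:\mathbb D\to\overline{\mathbb D}$, the function $\tau\circ\Theta$ oscillates by at most $\varepsilon$ on each hyperbolic disc of radius $\rho$. Note that $\tau(1)=1$, $|\tau(z)|\le\tau(|z|)$, and $\tau(\lambda x)\le\lambda\tau(x)$ for $\lambda,x\in[0,1]$.

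We apply Proposition 4.1 with a number $\varepsilon'\le\varepsilon$ to be specified below.

**The damping factors.** Call a path *open* if it ends at $o$ and has fewer than $\kappa$ segments. The empty path is open. For paths that are not open, put $V(h)=0$ and $T_h=1$. For open paths define, by downward induction,
$$\Theta_h(z)=\exp\Big(-e^\rho\sum_u\big(\phi(hu)+V(hu)\big)(1-|u|)\frac{u/|u|+z}{u/|u|-z}\Big),$$
$$V(h)=-\log\Theta_h(0),\qquad T_h=\tau\circ\Theta_h .$$
Here $u$ runs over $(\Gamma0\setminus\{0\})\cup\Gamma y$, and $hu$ is $h$ with $u$ appended.

Since $1-|u|\le2e^{-d(0,u)}$, the series converge and $V(\emptyset)\le(2e^\rho)^\kappa\varepsilon'$. We choose $\varepsilon'$ so that $T_\emptyset(0)\ge(1+\varepsilon)^{-1}$. By Harnack's inequality, $|\Theta_h|\le e^{-\phi(hu)-V(hu)}$ within distance $\rho$ of $u$. Hence
$$|T_h(z)|\le e^{-\phi(hu)}T_{hu}(0),\qquad d(z,u)\le\rho.\tag{5.1}$$

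**The terms.** Let $h$ be open with $j$ segments, and let $\mathbf a=(a_0,\dots,a_j)$ with $a_1,\dots,a_j\ne1$. Put
$$\psi_{h,\mathbf a}(z)=M_{h,\mathbf a}(z)\Big(1-\frac{j+1}\kappa+\frac{B(z)}{\kappa B(0)}\Big)\frac{T_h(z)}{T_h(0)} .$$
Here $M_{\emptyset,a_0}=f_{a_0}$, and the other $M$ are the constants
$$M_{hu,(\mathbf a,a)}=\chi_a\,M_{h,\mathbf a}(u)\,T_h(u)/T_h(0).$$

By (5.1) and induction,
$$|M_{h,\mathbf a}|\le(1+\varepsilon)\beta(\mathbf a)e^{-\phi(h)}T_h(0).\tag{5.2}$$
Consequently
$$|\psi_{h,\mathbf a}(z)|\le(1+\varepsilon)^2\beta(\mathbf a)\cdot\begin{cases}e^{-\phi(h)},&z\in\mathbb D,\\ e^{-\phi(hu)},&d(z,u)\le\rho.\end{cases}\tag{5.3}$$
For $u\in\Gamma0\setminus\{0\}$ we have
$$\psi_{hu,(\mathbf a,a)}(0)=\chi_a\psi_{h,\mathbf a}(u)\ \text{ if $hu$ is open},\qquad \psi_{h,\mathbf a}(u)=0\ \text{ otherwise}.\tag{5.4}$$

**The series.** Define
$$F(g,z)=\sum_{[h,\mathbf a][\gamma0]=g}\psi_{h,\mathbf a}(\gamma z),\qquad v(g)=\sum_{[h,\mathbf a][\gamma0]=g,\ \gamma\ne1}\psi_{h,\mathbf a}(\gamma0).$$
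The sums are over the pairs $(h,\mathbf a)$ above and over $\gamma\in\Gamma_Z$.

Let $z$ lie over $\partial Z'$, and take $y'\in\Gamma y$ with $d(z,y')\le1$. The terms of $F(g,z)$ correspond to distinct decorated paths $(hu,(\mathbf a,1))$ with $u=\gamma y'$. These paths have a common value and a common end point. By (5.3) and Proposition 4.1(b), the sum of the moduli of the terms is at most $1+C\varepsilon$.

Each finite partial sum of these moduli is a bounded subharmonic function on $\mathbb D'$. Since $\overline{Z'}$ is compact, the limit set has harmonic measure zero in $\mathbb D'$. So the same bound holds throughout $\mathbb D'$. Thus $F$ is a holomorphic function on $\widetilde Z'$, and (a) holds.

The bounds (5.3), applied to decorated paths ending at $o$, give (b) and $v\in\ell^1$. The number $\beta(g)$ in (b) corresponds to the empty path.

It remains to prove (c). By (5.4),
$$F(g,0)=f_g(0)+v(g)+\sum_{a\ne1}v(ga^{-1})\chi_a .$$
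Let $|z|\le r$. The term $\psi_{\emptyset,g}(z)$ differs from $f_g(z)$ by at most $C\varepsilon$. Every other term differs from its value at $z=0$ by at most $C\varepsilon$. This follows from (5.2) and the choice of $\tau$ and $\kappa$. For the factor $f_{a_0}(\gamma z)$ with $\gamma\ne1$, we also use that $|\gamma z-\gamma0|\to0$ uniformly as $N\to\infty$.

The terms correspond to distinct decorated paths with value $g$ and end point $o$. These are $(h,\mathbf a)$ if $\gamma=1$, and $(hu,(\mathbf a,1))$ with $u=\gamma0$ otherwise. So all the differences but one have total modulus at most $C\varepsilon$, and (c) follows. ∎

## 6. Proof of the main theorem (Theorem 1.4)

The implication (1)⇒(2) is Lin's Theorem 1.2, and (2)⇒(3) is trivial.

### 6.1. The inductive step

**Lemma 6.1.** *There is an absolute constant $c_0>0$ with the following property. Let $W$ be a connected Stein threefold with an $H$-covering $\widetilde W$, and let $f$ be holomorphic on $\widetilde W$ with $|f|\le1$. Let $Q\subset W$ be compact, connected and holomorphically convex. Let $U,O\subset Q$ be nonempty open sets, let $x_1,x_2\in\widetilde W$ lie over $Q$, and let $\eta>0$.*

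*Then there are data $W^+,\widetilde W^+,f^+,Q^+$ of the same kind such that:*

*(a) A neighbourhood of $Q$ in $W$, together with its covering, is embedded in $\operatorname{int}Q^+$. The set $Q$ is holomorphically convex in $W^+$.*

*(b) $|f^+(x_i)-f(x_i)|<\eta$ for $i=1,2$.*

*(c) If $u\le0$ is plurisubharmonic on $\operatorname{int}Q^+$ and $u\le-1$ on $U$, then $\inf_Ou\le-c_0$.*

*Proof.* **The disc.** Take a Stein open set $W_1$ with $Q\subset W_1\Subset W$. By (S3) there is a proper embedding $\varphi$ of a disc $|z|<R'$ that meets $O$ and has $\varphi(0)\in U$. After rescaling we may assume that
$$\varphi^{-1}(\overline W_1)\subset\{|z|<r_1\},\qquad r_1<r<1<R<R'.$$
Choose $r_0<1/e$ with $\varphi(\{|z|\le r_0\})\subset U$, and put $t=\log(1/r_0)$.

Let $\tilde\varphi$ be a lift of $\varphi$. Choose a compact set $\Omega\subset\widetilde W$ that contains $x_1$, $x_2$ and $\tilde\varphi(\{|z|\le R\})$, and whose projection contains $\overline W_1$.

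**The function on the old part.** Let $\varepsilon>0$ be small. With $\Phi$ from (S1) and the word length $|g|$, consider
$$\sum_g\Big(1-\frac{|g|}{m}\Big)_+\Phi(g^{-1}x).$$
By the mean value inequality, $\sum_g\sup_{g\Omega}|\Phi|<\infty$. So, as $m\to\infty$, this function differs on $g\Omega$ from the constant $(1-|g|/m)_+$ by $o(1)$, uniformly in $g$. After a slight normalization we obtain $\chi\in\mathcal O_1(W)$ with these properties: on every $g\Omega$ it has modulus at most $1$ and oscillation at most $\varepsilon$, and $|\chi-1|\le\varepsilon$ on $\Omega$.

Apply Theorem 5.1 with $\beta(1)=1$ and
$$\beta(g)=\sup_{g\Omega}|\chi|\ \ (g\neq1),\qquad f_g(z)=(f\chi)(g\tilde\varphi(z)),\qquad \chi_g=\chi(g\tilde\varphi(0)).$$
Put
$$f^{(1)}(x)=f(x)\chi(x)+\sum_gv(g)\chi(g^{-1}x).$$
By parts (a) and (b) of that theorem, $|f^{(1)}|\le1+2\varepsilon$ over $W_1$. For $g=1$ the number removed in (b) must be $\beta(1)=1$. Hence $|f^{(1)}-f|\le2\varepsilon$ on $\Omega$. Parts (b) and (c), together with the small oscillation of $\chi$, give
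$$|f^{(1)}(g\tilde\varphi(z))-F(g,z)|\le C\varepsilon,\qquad g\in H,\ |z|\le r .$$

Extend this difference from the part of the disc lying in $W_1$, using (S2). We obtain $f^{(2)}\in\mathcal O_\infty(W_1)$ that equals $F$ on that part of the disc. By the open mapping theorem we can arrange that $|f^{(2)}-f^{(1)}|\le C'\varepsilon$ over $Q$. The constant $C'$ depends only on $Q$, $W_1$, $\varphi$ and the covering, all of which were fixed before $\varepsilon$.

**Gluing.** Let $\mathbb B\subset\mathbb C^2$ be a small ball. By the tubular neighbourhood theorem, $\varphi$ extends to an embedding $\Psi$ of a neighbourhood of $\{|z|\le r\}\times\overline{\mathbb B}$. We take $\mathbb B$ so small that $\Psi(\{r_1\le|z|\le r\}\times\overline{\mathbb B})$ misses $\overline W_1$.

Use $\Psi$ to glue $Z'\times\mathbb B$ to $W_1\cup\Psi(\{|z|<r\}\times\mathbb B)$. The result $W'$ is a Hausdorff complex manifold that contains $Z'$ as a closed curve. The coverings are glued by means of $\tilde\varphi$.

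The set $Q$ is the zero set of a continuous nonnegative plurisubharmonic function on $W'$. Indeed, let $\varrho$ be such a function on $W$. Let $s$ be the harmonic measure of $\partial Z'$ in $Z'\setminus\{|z|\le r_1\}$, pulled back to the product and extended by zero. For large $\lambda$, take $\max(\varrho,\lambda s)$ on the old part and $\lambda s$ on the rest. It follows that $Q$ is holomorphically convex in each of its Stein neighbourhoods, and that $Q\cap Z'$ is holomorphically convex in $Z'$.

By (S4), $Q\cup Z'$ has a Stein neighbourhood. On it (S2) gives a function $f^{(3)}$ of class $\mathcal O_\infty$ that equals $F$ over $Z'$ and is within $\varepsilon$ of $f^{(2)}$ over $Q$. The supremum of $|f^{(3)}|$ over a fibre depends continuously on the base point. So it is less than $1+(C'+4)\varepsilon$ on a smaller connected Stein neighbourhood $W^+$ of $Q\cup Z'$. Let $f^+$ be $f^{(3)}$ divided by this number. Then (b) holds when $\varepsilon$ is small.

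**Harmonic measure.** Take $z_0$ with $\varphi(z_0)\in O$. By (3.4), the harmonic measure at $z_0$ of the disc $\{|z|\le r_0\}$ in $Z'$ is at least
$$\frac{ct}{\log(1/r_0)+Ct}=\frac{c}{1+C}=:2c_0 .$$
So it is at least $c_0$ in some compact connected subsurface $Z''\subset Z'$.

Let $Q^+$ be the holomorphic hull in $W^+$ of a connected compact neighbourhood of $Q\cup Z''$. Then (a) holds, and (c) follows by restricting $u$ to $Z''$. ∎

### 6.2. Proof of the implication (3)⇒(1)

Suppose that $G$ is not virtually nilpotent, and let $H$ be an ICC quotient of $G$.

Let $W_0$ be the product of $\mathbb D^2$ with a disc from which finitely many disjoint closed discs are removed. We remove enough of them that $W_0$ has a connected $G$-covering, and we pass to the quotient $H$-covering. Applying (S1) on a slightly larger manifold and normalizing, we get a holomorphic function $f_0$ on this $H$-covering with $|f_0|\le1$. It is summable on each infinite fibre and has a nonzero sum, so it is not constant.

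Let $Q_0\subset W_0$ be a connected holomorphically convex compact set that carries $\pi_1(W_0)$. Let $U\Subset\operatorname{int}Q_0$ be a ball. Choose $x_1,x_2$ over $Q_0$ and numbers $\eta_n>0$ such that
$$2\sum\eta_n<|f_0(x_1)-f_0(x_2)| .$$

Apply Lemma 6.1 repeatedly, with the numbers $\eta_n$ and with open sets $O_n\subset Q_n$. We get manifolds $W_n$, functions $f_n$ and compact sets $Q_n$. Put
$$Y=\bigcup_n\operatorname{int}Q_n .$$
By a diagonal choice we arrange that the $O_n$ run through a base of the topology of $Y$. The manifold $Y$ is connected. It is Stein, because each $\operatorname{int}Q_n$ is Stein and is Runge in the next one.

At every step we lift the labels from $H$ to $G$. The $G$-covering then extends by the same gluing. In this way we obtain a $G$-covering $X\to Y$, which is connected because it is connected over $Q_0$. By Montel's theorem, a subsequence of the pullbacks of the $f_n$ converges to a holomorphic function on $X$ bounded by $1$. It takes different values over $x_1$ and $x_2$. Thus $X$ is not Liouville.

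Finally, suppose that $u$ is a nonconstant bounded continuous plurisubharmonic function on $Y$. Normalize it so that $\sup u=0$. By the maximum principle $u<0$, so after scaling $u\le-1$ on $U$. By Lemma 6.1(c), $\inf_{O_n}u\le-c_0$ for every $n$. Since $u$ is continuous, $u\le-c_0$ everywhere, which contradicts $\sup u=0$.

Hence $Y$ is ultra-Liouville, and (3) fails. ∎
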